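# Projective unification in Fregean quasivarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Słomczyńska characterized the congruence permutable Fregean varieties that have projective unifiers. We characterize all Fregean quasivarieties with projective unifiers, with no permutability, subtractivity or finiteness assumption. Her condition must be supplemented by two others, and the three are independent. In the permutable case we also replace her sufficient condition for the projectivity of a single term by a necessary and sufficient one, with an explicit unifier. As an application, we determine which protoalgebraic fragments of intermediate logics have projective unification.

## 1. Introduction

Let $\mathcal Q$ be a quasivariety whose signature, possibly infinite, contains a constant $1$. A congruence $\theta$ of $A\in\mathcal Q$ is a *$\mathcal Q$-congruence* if $A/\theta\in\mathcal Q$. Write $\Theta(a,b)$ for the least $\mathcal Q$-congruence containing $(a,b)$. The quasivariety is *Fregean* if, in each of its members,

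- every $\mathcal Q$-congruence is determined by its class of $1$, and
- $\Theta(1,a)=\Theta(1,b)$ implies $a=b$.

For varieties this is the usual notion [6]. Fregean quasivarieties are the algebraic counterparts of the finitary protoalgebraic Fregean logics with theorems [2].

Call $A\in\mathcal Q$ *irreducible* if it has a least nonzero $\mathcal Q$-congruence $\mu$, its *monolith*. The only non-singleton class of $\mu$ has the form $\{1,*\}$ (Lemma 1).

A *system* $E(x_1,\dots,x_n)$ is a finite set of equations. A *unifier* of $E$ is an $n$-tuple of terms that solves $E$ identically in $\mathcal Q$. A unifier consisting of $n$-ary terms is *projective* if, as a map $A^n\to A^n$, it fixes every solution of $E$ in every $A\in\mathcal Q$. A system is *projective* if it has such a unifier.

We say that $\mathcal Q$ *has projective unifiers* if every unifiable equation is projective. In that case $\mathcal Q$ is *unitary*: every unifiable equation has a unifier of which all its unifiers are substitution instances, modulo the identities of $\mathcal Q$.

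### Previously known results

Consider the following condition.

**(M)** If $A\in\mathcal Q$ is irreducible and $|A|>2$, then $A\setminus\{*\}$ is a subuniverse of $A$.

Słomczyńska [14, Theorem 4.6] proved that a *congruence permutable* Fregean variety has projective unifiers if and only if it satisfies (M). She expressed (M) by identities in that setting, and gave a sufficient condition for a single term to be projective [14, Theorem 4.2].

For subtractive Fregean varieties of finite signature she characterized the stronger property that *all* terms are projective [14, Theorem 5.2]. That property forces $\{1\}$ to be a subuniverse. She also observed that (M) does not suffice for projective unifiers in subtractive varieties, by Wroński's counterexample in the implication–negation fragment of intuitionistic logic [15].

Ghilardi [5] characterized the projective formulas of intuitionistic logic by an extension property of finite Kripke models. The same criterion holds in intermediate logics with the finite model property; see [4, Theorem 2.9]. His substitutions use implication and conjunction. Fragments containing both are studied in [7], and fragments based on implication in [1, 9, 10, 13]. I know of no earlier characterization of projective unification for general non-permutable Fregean varieties, even subtractive ones.

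### New results

For an operation symbol $f$ put $c_f=f(1,\dots,1)$, with $c_f=f$ if $f$ is a constant. We use three more conditions.

**(S)** $\mathcal Q$ is *subtractive*: some term $s$ satisfies $s(x,x)\approx1$ and $s(1,x)\approx x$.

**(L)** For each operation symbol $f$, some binary term $w_f$ satisfies $w_f(1,x)\approx x$ and $w_f(c_f,1)\approx c_f$.

**(P)** If a $\mathcal Q$-congruence has exactly two classes and its class of $1$ is not a subuniverse, then it permutes with every $\mathcal Q$-congruence of the same algebra.

**Theorem A.** *For any Fregean quasivariety $\mathcal Q$, the following are equivalent.*

1. *$\mathcal Q$ has projective unifiers.*
2. *$\mathcal Q$ satisfies (S), (M) and (L).*
3. *$\mathcal Q$ satisfies (S), (M) and (P).*
4. *$\mathcal Q$ satisfies (S) and (M), and is unitary.*

*When they hold, a system is projective if and only if it has a solution in every two-element member of $\mathcal Q$.*

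An *equivalence term* is a binary term $x\cdot y$ such that $a\cdot b=1\iff a=b$ throughout $\mathcal Q$. Every congruence permutable Fregean variety has one [6, Theorem 3.8]. It serves as $s$ and as every $w_f$, so in that case Theorem A reduces to Słomczyńska's characterization by (M). In general (S), (M) and (L) are independent, even for varieties (Section 7).

The second theorem concerns individual systems. Say that $E$ has the *extension property* if the following holds for every irreducible $A\in\mathcal Q$: each $a\in A^n$ that solves $E$ modulo $\mu$ is coordinatewise $\mu$-congruent to a solution of $E$.

**Theorem B.** *Let $\mathcal Q$ be a Fregean quasivariety with an equivalence term, for example a congruence permutable Fregean variety. From a system $E$ in $n$ variables and the equivalence term one can compute a tuple of terms $\rho_E$ such that the following are equivalent.*

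1. *$E$ is projective.*
2. *$E$ has the extension property.*
3. *The iterate $\rho_E^{\,2n+2}$ is a unifier of $E$.*

*In that case $\rho_E^{\,2n+2}$ is a projective unifier.*

Theorem B assumes neither local finiteness, nor the finite model property, nor congruence distributivity. Theorem C in Section 6 applies Theorem A to fragments of intermediate logics.

## 2. Preliminaries

Throughout, $\mathcal Q$ is a Fregean quasivariety, and identities are meant to hold in $\mathcal Q$. Quotients and joins refer to $\mathcal Q$-congruences, which are closed under intersections and directed unions.

There are binary terms $d_1,\dots,d_k$ such that, throughout $\mathcal Q$,
$$a=b\iff d_1(a,b)=\dots=d_k(a,b)=1.\tag{1}$$
Indeed, in the free algebra on $x,y$, the $\mathcal Q$-congruence $\Theta(x,y)$ is generated by the pairs $(d,1)$ that it contains. By compactness, finitely many of these pairs suffice.

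Call a $\mathcal Q$-congruence *thin* if its only non-singleton class is a two-element set $\{1,*\}$. For varieties, the next lemma is in [6, Lemma 2.1].

**Lemma 1.** *The monolith of an irreducible algebra is thin.*

*Proof.* Suppose that $a\mathrel\mu b$ and $a,b\ne1$. Both $\Theta(1,a)$ and $\Theta(1,b)$ contain $\mu$, so they are equal. Hence $a=b$. ∎

For a system $E$ and $a\in A^n$, let $E(a)$ be the least $\mathcal Q$-congruence modulo which $a$ solves $E$.

**Lemma 2.** *Let $\zeta$ be a $\mathcal Q$-congruence with $E(a)\not\subseteq\zeta$. There is a $\mathcal Q$-congruence $\eta\supseteq\zeta$ maximal subject to $E(a)\not\subseteq\eta$. For any such $\eta$, the congruence $\eta^+=\eta\vee E(a)$ is the least $\mathcal Q$-congruence strictly above $\eta$. Thus $A/\eta$ is irreducible, with monolith $\eta^+/\eta=E(a/\eta)$.*

*Proof.* Since $E$ is finite, Zorn's lemma applies. By maximality, every $\mathcal Q$-congruence strictly above $\eta$ contains $E(a)$. ∎

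In particular, if an identity $u\approx v$ fails in an algebra, then $\{u(a),v(a)\}=\{1,*\}$ for some tuple $a$ in an irreducible quotient of that algebra.

Call an $n$-tuple $\sigma$ of $n$-ary terms an *$E$-safe map* if it fixes every solution of $E$ in every member of $\mathcal Q$. Composites of $E$-safe maps are $E$-safe. Applying the definition in $A/E(a)$ gives
$$\sigma(a)\equiv a\pmod{E(a)},\qquad E(\sigma(a))\subseteq E(a).\tag{2}$$
A projective unifier is precisely an $E$-safe unifier. The following fact is standard.

**Lemma 3.** *If $\mathcal Q$ has projective unifiers, then every unifiable system is projective.*

*Proof.* Use induction on the number of equations. Let $E=E'\cup\{e\}$ be unifiable, and let $\sigma$ be a projective unifier of $E'$. Every solution of $E$ is fixed by $\sigma$, and so solves the equation $e(\sigma(\bar x))$. This equation is therefore unifiable and has a projective unifier $\tau$. The map $a\mapsto\sigma(\tau(a))$ is a projective unifier of $E$. ∎

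## 3. Theorem A: necessity

The first lemma starts from an observation used in [14, Lemma 4.5]. By (2), if $a$ solves $E$ modulo a thin congruence, then an $E$-safe map cannot move the coordinates of $a$ that lie outside $\{1,*\}$.

**Lemma 4.** *Let $A\in\mathcal Q$ have more than two elements and a thin congruence $\mu$ with class $\{1,*\}$. Suppose that every unifiable equation $E$ has an $E$-safe map all of whose values on $A$ solve $E$. Then $A\setminus\{*\}$ is a subuniverse.*

*In particular, projective unifiers imply (M).*

*Proof.* Suppose not. Since $1$ is a constant symbol, there are a term $f(\bar x)$ and a possibly empty tuple $a$ in $A\setminus\{1,*\}$ with $f(a)=*$. Fix $b\in A\setminus\{1,*\}$.

Each $d_j(1,*)$ is $\mu$-congruent to $d_j(1,1)=1$. By (1), some $d=d_j$ therefore has $d(1,*)=*$. Consider the equation
$$d(y_1,y_2)\approx d(y_3,f(\bar x))$$
in the variables $(\bar x,y_1,y_2,y_3)$. It has the unifiers $(\bar x,y,y,f(\bar x))$ and $(\bar x,y,f(\bar x),y)$. Take $\sigma$ as in the hypothesis, and let $\sigma_1,\sigma_2,\sigma_3$ be its last three components.

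The tuple $(a,1,1,1)$ solves the equation modulo $\mu$, but not in $A$. So $\sigma$ moves it within its $\mu$-class, and $\sigma_i(a,1,1,1)=*$ for some $i$. Put
$$p(\bar x,y)=\begin{cases}\sigma_i(\bar x,y,y,1)&\text{if }i\in\{1,2\},\\ \sigma_3(\bar x,y,1,y)&\text{if }i=3.\end{cases}$$
Then $p(a,1)=*$. Since $\sigma$ fixes the solutions $(a,b,b,*)$ and $(a,b,*,b)$, we have $p(a,b)\mathrel\mu b$. Hence $p(a,b)=b$.

Let $q(\bar x,y)=d(y,p(\bar x,y))$, so that $q(a,1)=*$ and $q(a,b)=1$. The equation
$$q(\bar x,y)\approx q(\bar x,1)$$
is unified by setting $y=1$. The tuple $(a,b)$ solves it modulo $\mu$, but not in $A$. No coordinate of $(a,b)$ lies in $\{1,*\}$, so every safe map for this equation fixes $(a,b)$. This contradicts the hypothesis. ∎

Call a binary term $r$ *left-unital* if $r(1,x)\approx x$.

**Lemma 5.** *Projective unifiers imply (S).*

*Proof.* Consider the system
$$d_j(y_1,y_2)\approx d_j(1,y_3)\qquad(j=1,\dots,k).$$
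It has the unifiers $(x,x,1)$ and $(1,x,x)$. By Lemma 3 it has a projective unifier $(u_1,u_2,u_3)$, which fixes both. Hence the terms
$$r_1(z,x)=u_1(x,x,z),\qquad r_2(z,x)=u_2(z,x,x),\qquad r_3(z,x)=u_3(z,x,x)$$
are left-unital.

Write $\hat r(x)=r(x,x)$. In any irreducible algebra, $(*,*,*)$ solves the system modulo $\mu$, but by (1) it is not a solution. So every $\hat r_i(*)$ lies in $\{1,*\}$, and at least one of them equals $1$. Also $\hat r_i(1)=1$ for every $i$.

If $r$ and $r'$ are left-unital, then so is $r'(r(z,z),r(z,x))$, and its diagonal is $\hat r'\circ\hat r$. Applying this twice gives a left-unital term $s$ with $\hat s=\hat r_3\circ\hat r_2\circ\hat r_1$. Thus $\hat s(1)=\hat s(*)=1$ in every irreducible algebra.

Suppose that $\hat s(x)\approx1$ fails. Then $\hat s(a)=*$ for some element $a$ of an irreducible algebra. Necessarily $a\notin\{1,*\}$. This contradicts (M), which holds by Lemma 4. So $s$ is a subtractive term. ∎

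We next use a pointwise version of (L).

**(L₀)** For each two-element $D=\{1,*\}\in\mathcal Q$ in which $\{1\}$ is not a subuniverse, there is a term $w$, left-unital throughout $\mathcal Q$, with $w^D(*,1)=*$.

**Lemma 6.** *Assume (S). Then:*

- *(a) if $\mathcal Q$ is unitary, then (L₀) holds;*
- *(b) (L₀) is equivalent to (P);*
- *(c) (L₀) and (M) imply (L).*

*Proof.* (a) Let $D$ be as in (L₀), and choose a closed term $c$ with $c^D=*$. If $s^D(*,1)=*$, take $w=s$. Otherwise $s^D(*,y)=1$ for both $y\in D$.

The equation $s(y_1,y_2)\approx s(y_3,c)$ has the unifiers $(x,x,c)$ and $(x,c,x)$. Let $(u_1,u_2,u_3)$ be a most general unifier, in $l$ variables. Since $(1,1,1)$ is not a solution in $D$, we have $u_i^D(1,\dots,1)=*$ for some $i$.

One of the two unifiers above has $x$ in position $i$, and it is an instance of $(u_1,u_2,u_3)$. So there are unary terms $v_1,\dots,v_l$ with $u_i(v_1(x),\dots,v_l(x))\approx x$. Put
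$$w(z,x)=u_i\bigl(s(z,v_1(x)),\dots,s(z,v_l(x))\bigr).$$
This term is left-unital, and $w^D(*,1)=u_i^D(1,\dots,1)=*$.

(b) Assume (L₀). Let $\eta$ be a congruence of $B$ as in (P), and choose $w$ for $D=B/\eta$. Let $\theta$ be any $\mathcal Q$-congruence of $B$. If $\theta\subseteq\eta$, the two permute.

Otherwise take $(a,b)\in\theta$ with $a/\eta=1$ and $b/\eta=*$. Then $z=s(a,b)$ satisfies $z\mathrel\theta1$ and $z/\eta=*$. For every $x\in B$, both $s(z,x)$ and $w(z,x)$ are $\theta$-congruent to $x$. If $x/\eta=*$, then $s(z,x)/\eta=1$. If $x/\eta=1$, then $w(z,x)/\eta=*$. So every $\theta$-class meets both $\eta$-classes, and $\theta\circ\eta=\eta\circ\theta=B^2$.

Conversely, assume (P) and let $D$ be as in (L₀). In the free algebra on $z,x$, let $\eta$ be the kernel of the homomorphism onto $D$ given by $z\mapsto*$, $x\mapsto1$. Let $\theta$ be the kernel of the endomorphism $z\mapsto1$, $x\mapsto x$. Since $x\mathrel\eta1\mathrel\theta z$, there is $w$ with $x\mathrel\theta w\mathrel\eta z$. This says that $w(1,x)\approx x$ and $w^D(*,1)=*$.

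(c) Fix $c=c_f$. The two-element members $D$ of $\mathcal Q$ with $c^D\ne1$ form an elementary class. Say that a left-unital term $w$ *works in* such a $D$ if $D\models w(c,1)\approx c$. By (L₀) and first-order compactness, there is a nonempty finite set of left-unital terms such that in each of these algebras one of them works.

Given left-unital terms $w,w'$, define the left-unital term
$$w''(z,x)=w'\bigl(s(w(z,1),z),\,w(z,x)\bigr).$$
If $w$ works in $D$, then $w''(*,1)=w'(1,*)=*$. If not, then $w''(*,1)=w'(*,1)$. So $w''$ works wherever $w$ or $w'$ does. By induction, a single term $w$ works in all these algebras.

If $w(c,1)\approx c$ failed in $\mathcal Q$, then $\{w(c,1),c\}=\{1,*\}$ in some irreducible $A$. Both terms are closed, so (M) gives $|A|=2$. But $c^A=1$ gives $w(c,1)=1$, and $c^A=*$ gives $w(c,1)=*$. Either case is a contradiction. ∎

## 4. Theorem A: sufficiency

Let $\mathcal K$ consist of those members of $\mathcal Q$ in all of whose irreducible quotients $A$ with $|A|>2$ the set $A\setminus\{*\}$ is a subuniverse. This class is closed under quotients, and (M) says that $\mathcal K=\mathcal Q$.

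The next lemma adapts Diego's argument [3], in the form of [14, Theorem 4.1], to finite parts of the signature.

**Lemma 7.** *Let $\Sigma$ be a finite set of operation symbols containing $1$. For every $n$, the number $N_n$ of $n$-ary $\Sigma$-terms modulo the identities of $\mathcal K$ is finite.*

*Proof.* Put $N_{-1}=1$ and use induction on $n\ge0$. Suppose that an identity $u\approx v$ between $n$-ary $\Sigma$-terms fails in $\mathcal K$. Then $\{u(a),v(a)\}=\{1,*\}$ for some irreducible $A\in\mathcal K$ and $a\in A^n$.

Either $|A|=2$ or some $a_i$ equals $*$. In the latter case, the $\Sigma$-subalgebra generated by $a$ has an $(n-1)$-generated image in $A/\mu\in\mathcal K$. Since $\mu$ is thin, that subalgebra has at most $N_{n-1}+1$ elements.

In both cases, $u\approx v$ fails in a $\Sigma$-algebra with at most $N_{n-1}+1$ elements. There are finitely many such algebras up to isomorphism, each with finitely many $n$-ary operations. Hence $N_n$ is finite. ∎

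We now improve a safe map step by step, as in [5] and [14, Proposition 5.1]. The term $s$ changes a coordinate from $*$ to $1$, and the terms $w_f$ make the opposite change.

**Proposition 8.** *Assume (S) and (L). Let $E$ be a system that has a solution in every two-element member of $\mathcal Q$. Then there is an $E$-safe map all of whose values on members of $\mathcal K$ solve $E$.*

*Proof.* Let $\Sigma$ consist of $1$ and the symbols occurring in $E$, in $s$, and in the terms $w_f$ for $f$ occurring in $E$. For an $E$-safe map $\sigma$ made of $\Sigma$-terms, put
$$U(\sigma)=\{(A,b):A\in\mathcal K,\ b\in A^n,\ \sigma(b)\text{ solves }E\}.$$
The identity map is $E$-safe, and by Lemma 7 there are only finitely many classes $U(\sigma)$. Choose $\sigma$ with $U(\sigma)$ maximal.

Suppose that some pair $(A,b)$ with $A\in\mathcal K$ lies outside $U(\sigma)$. By Lemma 2 we may pass to a quotient and assume that $A$ is irreducible and that $a=\sigma(b)$ has $E(a)=\mu$.

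Some equation of $E$, suitably oriented as $u\approx v$, has $u(a)=1$ and $v(a)=*$. Put $t=s(u,v)$. Then $t$ takes the value $1$ on every solution of $E$, while $t(a)=*$.

We choose a solution $a'\equiv a\pmod\mu$ as follows.

- Suppose that $A\setminus\{*\}$ is closed under the symbols occurring in $E$. Obtain $a'$ from $a$ by replacing each $*$ by $1$. At $a'$, the two sides of each equation are $\mu$-congruent and different from $*$. Hence they are equal.
- Otherwise $|A|=2$, and $c_f^A=*$ for some $f$ occurring in $E$. Then $w_f^A(*,1)=*$. Let $a'$ be any solution of $E$ in $A$.

Define $g=(g_1,\dots,g_n)$ by
$$g_i=\begin{cases}x_i&\text{if }a'_i=a_i,\\ s(t,x_i)&\text{if }a_i=*,\ a'_i=1,\\ w_f(t,x_i)&\text{if }a_i=1,\ a'_i=*.\end{cases}$$
The third alternative arises only in the second case above.

The map $g$ is $E$-safe, consists of $\Sigma$-terms, and sends $a$ to $a'$. So $U(g\circ\sigma)$ contains both $U(\sigma)$ and $(A,b)$. This contradicts maximality. ∎

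**Proof of Theorem A.** Lemmas 4 and 5 give $1\Rightarrow4$. Lemma 6(a,b) gives $4\Rightarrow3$, and Lemma 6(b,c) gives $3\Rightarrow2$.

Under condition 2 we have $\mathcal K=\mathcal Q$. By Proposition 8, every system solvable in all two-element members is then projective. A unifiable system is solvable in every member of $\mathcal Q$. This proves $2\Rightarrow1$ and the final assertion. ∎

A *relative subvariety* of $\mathcal Q$ is a subclass defined by additional identities. The following extends [14, Corollary 4.7].

**Corollary 9.** *If $\mathcal Q$ satisfies (S) and (L), then $\mathcal K$ is its largest relative subvariety with projective unifiers.*

*Proof.* Let $\mathcal W$ consist of the members of $\mathcal Q$ that satisfy all identities of $\mathcal K$. The maps of Proposition 8 solve their systems throughout $\mathcal W$, since this is expressed by identities. Lemma 4, applied to the irreducible members of $\mathcal W$, gives $\mathcal W\subseteq\mathcal K$. So $\mathcal K$ is a relative subvariety.

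Relative congruences do not change on passing to a relative subvariety. Each relative subvariety is therefore Fregean, and it inherits (S) and (L). By Theorem A, it has projective unifiers exactly when it is contained in $\mathcal K$. ∎

## 5. Proof of Theorem B

Assume that $\mathcal Q$ has an equivalence term. Then $\Theta(1,a\cdot b)=\Theta(a,b)$, and so $a\cdot1=1\cdot a=a$. In an irreducible algebra, Lemma 1 gives two further facts:

- $a\cdot b=*$ implies $\{a,b\}=\{1,*\}$;
- the map $a\mapsto a\cdot*$ exchanges $1$ and $*$, and fixes every other element.

Put $\chi_z(x)=(x\cdot z)\cdot z$. In an irreducible algebra it follows that
$$\chi_z\text{ is the identity if }z\in\{1,*\},\qquad \chi_z\text{ omits the value }*\text{ otherwise.}\tag{3}$$

Replacing each equation $u\approx v$ by $u\cdot v\approx1$, write $E=\{t_1\approx1,\dots,t_m\approx1\}$ with $m\ge1$. Let $[n]=\{1,\dots,n\}$.

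### The map $\rho_E$

Let $\chi=\chi_{t_m}\circ\dots\circ\chi_{t_1}$, where $t_j=t_j(x_1,\dots,x_n)$. For $j\in[m]$ and $C\subseteq[n]$, define the *move* $g_{j,C}$ by
$$(g_{j,C})_i=\begin{cases}\chi(x_i\cdot t_j)&\text{if }i\in C,\\ \chi(x_i)&\text{if }i\notin C.\end{cases}$$
Every move is $E$-safe. For $m=1$ these are essentially the substitutions in the proof of [14, Theorem 4.2].

Let $A$ be irreducible and $a\in A^n$. Write $a^C$ for the result of multiplying the coordinates in $C$ by $*$. The tuples $a^C$ are exactly the tuples $\mu$-congruent to $a$. We have the following.

**(G1)** If $E(a)\subseteq\mu$, then $g_{j,C}(a)=a^C$ when $t_j(a)=*$, and $g_{j,C}(a)=a$ when $t_j(a)=1$.

**(G2)** If $E(a)\not\subseteq\mu$, then no coordinate of $g_{j,C}(a)$ equals $*$.

For (G1), all $t_l(a)$ lie in $\{1,*\}$, so $\chi$ is the identity by (3). For (G2), apply (3) to the largest $l$ with $t_l(a)\notin\{1,*\}$ and to the indices after it.

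We need one sequence of moves that succeeds in every situation covered by (G1). A *labelling* is a function $\lambda:\mathcal P([n])\to\mathcal P([m])$ that takes the value $\varnothing$ somewhere. Given a labelling, a token starts at $\varnothing$ and reads a word in the $M=m2^n$ letters $(j,C)$. At position $X$, the letter $(j,C)$ sends it to the symmetric difference $X\triangle C$ if $j\in\lambda(X)$, and otherwise leaves it in place. The token is *home* when $\lambda(X)=\varnothing$. Once home, it stays there.

**Lemma 10.** *From $m$ and $n$ one can compute a word of length at most $M^2$ that brings the token home for every labelling.*

*Proof.* There are at most $2^M$ labellings. A token that is not home can be brought home by a single letter. So after any word, some letter finishes at least a fraction $1/M$ of the unfinished labellings. Append such a letter and repeat. After $M^2$ steps, the number of unfinished labellings is at most $2^M(1-1/M)^{M^2}\le(2/e)^M<1$. ∎

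Fix such a word, of length $N$. Let $\rho=\rho_E$ apply the corresponding moves in order. It is $E$-safe. Applying (G1) with the labelling $\lambda(X)=\{j:t_j(a^X)=*\}$ gives:

**(G3)** If $E$ has the extension property, $A$ is irreducible and $E(a)\subseteq\mu$, then $\rho(a)$ solves $E$.

### Bounding the number of iterations

Congruence lattices may have infinite height, so we cannot use induction on height. We count coordinates instead.

Call $(A,a)$ *critical* if $A$ is irreducible and $E(a)=\mu$. Its *rank* is the number of indices $i$ with $a_i\notin\{1,*\}$.

**Lemma 11.** *Suppose that $E$ has the extension property and that $(A,\rho^2(a))$ is critical. Then, for some $\mathcal Q$-congruence $\eta$, the pair $(A/\eta,a/\eta)$ is critical and has strictly smaller rank.*

*Proof.* Let $a=a^0,a^1,\dots,a^{2N}=b$ be the tuples produced by the successive moves of $\rho^2$, and put $\theta_k=E(a^k)$. By (2),
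$$\theta_0\supseteq\theta_1\supseteq\dots\supseteq\theta_{2N}=\mu,\qquad a^l\equiv a^k\pmod{\theta_k}\quad(l\ge k).$$
Let $I=\{i:b_i\notin\{1,*\}\}$. Since $\mu\subseteq\theta_k$, we have
$$a^k_i\mathrel{\theta_k}1\qquad\text{for all }k\text{ and all }i\notin I.\tag{4}$$

Suppose that the conclusion fails. Let $\eta$ be any $\mathcal Q$-congruence maximal subject to $\theta_0\not\subseteq\eta$. Then $(A/\eta,a/\eta)$ is critical, so its rank is at least $|I|$. By (4), only indices in $I$ can contribute to this rank. Therefore
$$(a_i,1)\notin\eta^+\qquad\text{for every such }\eta\text{ and every }i\in I.\tag{5}$$

*Step 1: $a_i^k=a_i$ for all $k$ and all $i\in I$.*

Suppose that $a_i^k\ne a_i$. Choose a $\mathcal Q$-congruence $\zeta$ maximal among those omitting $(a_i,a_i^k)$. By Lemmas 1 and 2, these two elements become $1$ and $*$, in some order, in the irreducible algebra $A/\zeta$. Hence $(a_i,1)\in\zeta^+$.

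Since $(a_i,a_i^k)\in\theta_0$, we have $\theta_0\not\subseteq\zeta$. Extend $\zeta$ to an $\eta$ maximal subject to $\theta_0\not\subseteq\eta$. Then $\eta^+$ strictly contains $\zeta$, so it contains $\zeta^+$. This contradicts (5).

*Step 2: $\theta_N\subseteq\mu$.*

Otherwise choose $\eta\supseteq\mu$ maximal subject to $\theta_N\not\subseteq\eta$. Then $\theta_N\subseteq\eta^+$. Let $k\le N$ be least with $\theta_k\subseteq\eta^+$.

If $k=0$, then (G3), applied in $A/\eta$, gives $\theta_N\subseteq\eta$, a contradiction.

So $k>0$. By (G2), applied to $a^{k-1}/\eta$, no coordinate of $a^k/\eta$ is the element $*$ of $A/\eta$. For $i\notin I$, (4) gives $a_i^k\mathrel{\eta^+}1$, and hence $a_i^k\mathrel\eta1\mathrel\eta b_i$. For $i\in I$, Step 1 gives $a_i^k=b_i$.

Thus $a^k/\eta=b/\eta$. This tuple solves $E$, because $E(b)=\mu\subseteq\eta$. So $\theta_N\subseteq\theta_k\subseteq\eta$, again a contradiction. This proves Step 2.

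By Step 2 and (G3), the tuple $b=\rho(a^N)$ solves $E$. This contradicts $E(b)=\mu$. ∎

**Proof of Theorem B.** The implication $1\Rightarrow2$ follows from (2). Since $\rho$ is $E$-safe, condition 3 implies that $\rho^{2n+2}$ is a projective unifier. This gives $3\Rightarrow1$ and the last assertion.

Assume condition 2, and suppose that $\rho^{2n+2}$ is not a unifier. By Lemma 2 there is a critical pair $(A,\rho^{2(n+1)}(a))$. Term maps commute with quotient maps, so Lemma 11 can be applied $n+1$ times in succession. This produces $n+2$ strictly decreasing ranks in $\{0,\dots,n\}$, which is impossible. ∎

Projectivity of $E$ is thus expressed by the $m$ identities $t_j(\rho_E^{2n+2}(\bar x))\approx1$. This has two immediate consequences.

**Corollary 12.** *Let $\mathcal Q$ be a Fregean quasivariety with an equivalence term. For each system there is a largest relative subvariety in which it is projective. If the equational theory of $\mathcal Q$ is decidable, then so is projectivity of systems.* ∎

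The sufficient condition in [14, Theorem 4.2] is that $t\approx1$ be unifiable and that $t$ preserve $A\setminus\{*\}$ for every irreducible $A$ with $|A|>2$. It is the special case of the extension property in which, for $|A|>2$, replacing each $*$ by $1$ always produces the required solution.

## 6. Fragments of intermediate logics

Let $\Lambda$ be a consistent superintuitionistic logic. Let $\Phi$ be a set of formulas, including $\top=1$, regarded as connectives. Assume that the fragment is *protoalgebraic*, in the sense that there are finitely many $\Phi$-formulas $d_j(x,y)$ whose conjunction is equivalent to $x\leftrightarrow y$. This holds whenever $\to$ or $\leftrightarrow$ is definable. All equivalences, written $\equiv$, are taken in $\Lambda$.

Let $\mathcal Q_\Phi$ be the quasivariety of subalgebras of $\Phi$-reducts of Heyting algebras validating $\Lambda$. It is Fregean. The formulas $d_j$ show that relative congruences are determined by their classes of $1$. For distinct elements $a,b$ of a Heyting algebra, some quotient sends exactly one of them to $1$, which gives the second requirement.

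The fragment *has projective unification* if $\mathcal Q_\Phi$ has projective unifiers. Equivalently, every finite set $\Gamma$ of $\Phi$-formulas that is unifiable in the fragment has a unifier $\sigma$ in the fragment with $\Gamma\vdash_\Lambda\sigma_i\leftrightarrow x_i$ for all $i$.

*Harrop formulas* are generated from variables, $\top$ and $\bot$ by conjunction and by forming $\varphi\to h$, where $h$ is Harrop and $\varphi$ is arbitrary. Their connection with substitutions of this kind goes back to Minari and Wroński [11].

**Theorem C.** *A protoalgebraic fragment $\Phi$ of $\Lambda$ has projective unification if and only if:*

- *(a) some $\Phi$-formula $s$ has $s(x,x)\equiv\top$ and $s(\top,x)\equiv x$;*
- *(b) every member of $\Phi$ is equivalent to a Harrop formula; and*
- *(c) if $\bot$ is definable, then some $\Phi$-formula $w$ has $w(\top,x)\equiv x$ and $w(\bot,\top)\equiv\bot$.*

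*If $\leftrightarrow$ is definable, then (a) and (c) are automatic. If $\to$ is definable, then (a) is automatic, and (c) says that $x\wedge\neg\neg y$ is definable whenever $\bot$ is.*

*Proof.* Condition (a) is (S). Each $c_f$ is equivalent to $\top$ or $\bot$, and $\bot$ is definable exactly when some $c_f\equiv\bot$. So (c) is (L). By Theorem A, it remains to show that projective unification implies (b), and that (b) implies (M).

Assume projective unification, and let $f\in\Phi$. The formula
$$h=\neg\neg f\wedge\bigwedge_i\bigl((f\to x_i)\to x_i\bigr)$$
is Harrop, and $f$ implies $h$. If they are not equivalent, then $f(a)=*$ and $h(a)=1$ for some tuple $a$ in a subdirectly irreducible $\Lambda$-algebra $H$.

From $\neg\neg*=1$ we get $|H|>2$. From $(*\to a_i)\to a_i=1$ we get $a_i\ne*$. The monolith of $H$ is a thin congruence of its $\Phi$-reduct, so this contradicts Lemma 4. Hence $f\equiv h$.

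Now assume (b), and let $A\in\mathcal Q_\Phi$ be irreducible with $|A|>2$. Embed $A$ in the reduct of a $\Lambda$-algebra, and pass to a subdirectly irreducible quotient $H$ whose monolith is generated by the image of $(1,*)$. The kernel of $A\to H$ omits $(1,*)$. So this map is injective, and it sends $*$ to the element $*$ of $H$.

In $H$ we have $\bot\ne*$. Also, $a\wedge b=*$ implies $*\in\{a,b\}$, and $a\to b=*$ implies $b=*$. By induction, Harrop formulas preserve $H\setminus\{*\}$. This proves (M).

For the last assertions, $\leftrightarrow$ serves as both $s$ and $w$, and $\to$ serves as $s$. The formula $w(y,x)=x\wedge\neg\neg y$ satisfies (c). Conversely, every $w$ as in (c) satisfies
$$x\wedge\neg\neg y\equiv w(\neg\neg y,\ \neg\neg y\to x).$$
Otherwise the two sides take the values $1$ and $*$, in some order, in a subdirectly irreducible $\Lambda$-algebra. Then $\neg\neg y\in\{1,*\}$. If $\neg\neg y=1$, both sides equal $x$. If $\neg\neg y=*$, then $*=\bot$ and both sides equal $\bot$. Either case is a contradiction. ∎

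Thus the failure of projective unification in the implication–negation fragment has an exact remedy. *The fragment $(\to,\bot,\,x\wedge\neg\neg y)$ of intuitionistic logic is, up to definability, the least fragment containing $\to$ and $\bot$ that has projective unification.*

This example is covered by neither Theorem 4.6 nor Theorem 5.2 of [14]. The set $\{1\}$ is not a subuniverse. Congruences also fail to permute. In the square of the chain $0<*<1$, the set
$$\{(0,0),(1,1),(1,*),(*,1)\}$$
is a subuniverse. Its two projection kernels do not permute, because $(*,*)$ is missing.

## 7. Sharpness

Heyting algebras satisfy (S) and (L), but not (M), since $a\vee\neg a=*$ can hold with $a\ne*$. The next two examples complete the proof that the three conditions are independent.

We use Jónsson's lemma [8]: if finitely many finite algebras generate a congruence distributive variety, then each subdirectly irreducible member is a quotient of a subalgebra of one of them.

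**Example 13: (M) and (L) without (S).** Define algebras $D_1,D_2,D_3$ on $\{0,1\}$ with the constant $1$, binary operations $d_1,d_2,d_3$ and a quaternary operation $q$, as follows.

- In $D_i$, the operation $d_i$ is Boolean equivalence, and the other two $d_j$ are constantly $1$.
- The operation $q$ returns the majority value of its arguments. On a tie it returns $1$ in $D_1$ and $D_3$, and $0$ in $D_2$.

The variety $\mathcal V$ they generate has the near-unanimity term $q$, so it is congruence distributive [12]. Its subdirectly irreducible members are therefore the $D_i$.

Equivalence (1) holds in each $D_i$, and hence throughout $\mathcal V$. Any two distinct elements are separated by a homomorphism to some $D_i$, which sends exactly one of them to $1$. So $\mathcal V$ is Fregean. Condition (M) is vacuous. Condition (L) holds with $w_f(z,x)=x$, because every $c_f$ equals $1$.

Let $R=(D_1\times D_2\times D_3)\setminus\{(0,1,0)\}$. Every value of a $d_j$ has first or third coordinate $1$, and so lies in $R$. A triple belongs to $R$ exactly when it satisfies at least one of
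$$a_1=1,\qquad a_2=0,\qquad a_3=1.$$
Among any four members of $R$, two satisfy the same one of these conditions, and then so does the value of $q$. Thus $R$ is a subuniverse.

A subtractive term would give $s((1,0,1),(0,0,0))=(0,1,0)\notin R$. So (S) fails, and $\mathcal V$ does not have projective unifiers.

**Example 14: (S) and (M) without (L).** For $e\in\{0,1\}$, let $B_e$ be the two-element implication algebra $(\{0,1\},\to,1)$ with an additional constant $c=e$. Implication algebras are congruence distributive. So the variety generated by $B_0$ and $B_1$ has only these two subdirectly irreducible members.

As in Example 13, this variety is Fregean and satisfies (M). It satisfies (S) with $s(x,y)=x\to y$.

The set $R=(B_0\times B_1)\setminus\{(0,0)\}$ is a subuniverse. A term $w_c$ as in (L) would give $w_c((0,1),(1,0))=(0,0)\notin R$. So (L) fails. By Theorem A, the variety is not even unitary.

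These examples also show that the hypotheses of Corollary 9 and Theorem B cannot be dropped.

In both examples, each generating algebra on its own generates a variety with projective unifiers, by Theorem A. Their join does not have projective unifiers. Hence a largest subvariety with projective unifiers need not exist if either (S) or (L) is omitted. In particular, the characterization by identities in [14] does not extend to all subtractive Fregean varieties.

Finally, every unifiable system in Example 14 has the extension property, because all irreducible algebras there have two elements. Yet some unifiable equation is not projective. So the equivalence term in Theorem B cannot be replaced by a subtractive term.
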